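\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\coker}{\mathrm{coker\,}}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}

\title{Two complex structures and the twist in the Floer homology of cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Abbondandolo and Schwarz which identifies the Morse complex of the Lagrangian action functional with the twisted Floer complex of the cotangent bundle. The sign which causes the twist is found by comparing the orientations induced by two commuting complex structures, without solving any boundary value problem.
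\end{abstract}

\section*{Introduction}

The purpose of this note is to simplify the proof of the main theorem of \cite{as14}. Let $M$ be a closed oriented manifold. By counting half-cylinders in $T^*M$, A.\ Abbondandolo and M.\ Schwarz \cite{as06} defined a map $\Theta$ from the Morse complex of a Lagrangian action functional to the Floer complex of the dual Hamiltonian. It is a chain level version of the isomorphism between loop space homology and Floer homology of C.\ Viterbo \cite{vit03} and of D.\ Salamon and J.\ Weber \cite{sw06}. Work of T.\ Kragh \cite{kra07}, P.\ Seidel \cite{sei10} and M.\ Abouzaid \cite{abo11} then showed that, over the integers, one of the two sides has to be twisted by the second Stiefel-Whitney class of $M$. The theorem of \cite{as14}, which is Theorem \ref{main} below, states that $\Theta$ is a chain isomorphism onto the twisted Floer complex. Other constructions of the twisted isomorphism are given in \cite{abo13} and, at the level of spectra, in \cite{bla26}.

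Once the analysis of \cite{as06} is available, the difficulty lies in one linear statement, Proposition \ref{sign}: a unitary change of trivialization $U$ on the half-cylinder preserves the orientation of the determinant line exactly when its boundary loop in $\SO(n)$ lifts to a loop in $\mathrm{Spin}(n)$. In \cite{as14} the maps $U$ are reduced by homotopy to two generators. The first is treated by a limiting argument. For the second, the kernels of an explicit path of operators are found by solving an infinite linear system. The corresponding fact on the disc is due to V.\ de Silva \cite{des98} and to K.\ Fukaya, Y.-G.\ Oh, H.\ Ohta and K.\ Ono \cite[Proposition 8.1.7]{fooo09}, whose example also underlies P.\ Georgieva's general formula \cite{geo13}. The shortest earlier proof we know is J.\ Solomon's \cite[Section 2]{sol06}. It degenerates the problem to model bundle pairs over the disc, classifies their automorphisms up to homotopy, and reads off the sign from a model with a non-orientable boundary condition.

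The proof given here needs no classification of the maps $U$, no explicit generator, and no kernel or index on a surface with boundary. We may assume that $n$ is even and that the boundary loop $g$ turns one coordinate plane $k$ times. Then $g$ commutes with a complex structure $K$ on $\R^n$. Unlike the standard complex structure $J_0$ of $\R^{2n}$, the structure $K$ preserves the boundary condition. We cut $U$ into the $s$-independent map $g$ on a half-cylinder and a remainder on a full cylinder. The first piece is $K$-linear and the second is $J_0$-linear, so each of them preserves a complex orientation. On the full cylinder the two complex orientations differ by the parity of the index of a scalar operator, and this gives the sign $(-1)^k$.

Comparing two complex orientations of one determinant line is a known device. S.\ K.\ Donaldson used it for reducible connections \cite{don87}. Closer to our setting, P.\ Georgieva and A.\ Zinger make such a comparison for real Cauchy-Riemann operators on doubled bundles \cite[Lemma 3.1]{gz23}, and B.\ Parker \cite{par26} compares the standard orientation for ramified covers of a bordered curve with the one given by an auxiliary complex structure on the normal bundle. Our contribution is to use this device to prove Proposition \ref{sign} itself.

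As in \cite{as14}, we quote linear gluing from A.\ Floer and H.\ Hofer \cite{fh93} and the analysis of the moduli spaces from \cite{as06}. What we use is stated in Sections \ref{uno} and \ref{tre}. The passage from the proposition to the theorem follows \cite{as06,as14}, with the signs written out. From \cite{as14} we take the definitions, but none of the results.

\section{Unitary conjugacies and orientations on half-cylinders}
\label{uno}

Let $\T=\R/\Z$ and $2<p<\infty$. On $\R^{2n}=\R^n\times\R^n$ we set
\[
J_0 = \begin{pmatrix} 0 & I \\ -I & 0 \end{pmatrix}, \qquad \lambda_0=(0)\times\R^n .
\]
The group $\U(n)$ consists of the orthogonal matrices which commute with $J_0$. We identify a real $n\times n$ matrix $C$ with $\mathrm{diag}(C,C)$. Then $\SO(n)$ is the subgroup of $\U(n)$ which preserves $\lambda_0$ and its orientation.

A continuous loop $S$ of symmetric $2n\times 2n$ matrices is \emph{non-degenerate} if $\zeta'=J_0S\zeta$ has no non-zero 1-periodic solution. Given such loops $S,S'$, we consider operators
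\[
D_A=\partial_s-J_0\partial_t-A(s,t): W^{1,p}\longrightarrow L^p
\]
on $\R^{2n}$-valued functions, whose coefficient $A$ is continuous up to $s=\pm\infty$. The set $\Sigma(S,S')$ consists of these operators on $\R\times\T$, with $A(-\infty,\cdot)=S$ and $A(+\infty,\cdot)=S'$. The set $\Sigma^+(S)$ consists of these operators on $[0,+\infty[\times\T$, with $A(+\infty,\cdot)=S$, acting on functions with boundary values in $\lambda_0$. Both are convex sets of Fredholm operators (see \cite[Theorem 3.4]{as06} for the second). The determinant bundle over each of them therefore has two orientations, which we simply call orientations of $\Sigma(S,S')$ and of $\Sigma^+(S)$.

Let $U$ be a $\U(n)$-valued map on the cylinder or on the half-cylinder, smooth up to infinity in the coordinate $\arctan s$. On the half-cylinder we always require that $U(0,\cdot)$ takes values in $\SO(n)$. Then $UD_AU^{-1}=D_{U\cdot A}$, where
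\begin{equation}
\label{gauge}
U\cdot A:=UAU^{-1}+(\partial_sU)U^{-1}-J_0(\partial_tU)U^{-1}.
\end{equation}
Multiplication by $U$ identifies the kernels and the cokernels of $D_A$ and $D_{U\cdot A}$, and so induces a map $U_*$ on orientations. By continuity, $U_*$ does not change under homotopies of such maps which fix their values at infinity.

For a loop $g$ in $\SO(n)$, put $\delta(g)=1$ if $g$ lifts to a loop in $\mathrm{Spin}(n)$, and $\delta(g)=-1$ otherwise. The next statement is \cite[Proposition 1.2]{as14}. We prove it in Section \ref{quattro}.

\begin{prop}
\label{sign}
Let $S$ be a non-degenerate loop, and let $U:[0,+\infty]\times\T\to\U(n)$ be smooth, with $U(0,\cdot)$ in $\SO(n)$ and $U(+\infty,\cdot)=I$. Then
\[
U_*o=\delta\bigl(U(0,\cdot)\bigr)\,o
\]
for both orientations $o$ of $\Sigma^+(S)$.
\end{prop}

We shall need the definition of the gluing of orientations. A \emph{stabilization} of one of the above operators $D$ is a linear map $a$, from an oriented Euclidean space $F$ of even dimension to the smooth compactly supported functions, such that $D^a(f,\xi):=af+D\xi$ is onto. The exact sequence
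\[
0\to\ker D\to\ker D^a\to F\to\coker D\to 0
\]
identifies orientations of $\det D$ with orientations of $\ker D^a$.

Take $D\in\Sigma^+(S)$ and $E\in\Sigma(S,S')$, with coefficients independent of $s$ for $|s|$ large, and with stabilizations $a$ on $F$ and $b$ on $F'$. If $X$ is a function on the half-cylinder and $X'$ is a function on the cylinder, let $X\#_RX'$ equal $X(s,t)$ for $s\leq R$ and $X'(s-2R,t)$ for $s\geq R$. For large $R$, this operation, applied to the coefficients and to the values of $a$ and $b$, yields an operator $G_R\in\Sigma^+(S')$ and a linear map $c$ on $F\oplus F'$. Fix a smooth function $\beta$ which is $1$ for $s\leq-1$ and $0$ for $s\geq1$, and put $\beta_R(s)=\beta(s-R)$.

The linear gluing theorem (\cite{fh93}, and \cite[Section 3.2]{as06} for half-cylinders) states that for large $R$ the operator $G_R^c$ is onto and the map
\begin{equation}
\label{glue}
\begin{aligned}
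\ker D^a\oplus\ker E^b&\longrightarrow\ker G_R^c,\\
\bigl((f,\xi),(f',\eta)\bigr)&\longmapsto P_R\bigl(f,f',\beta_R\,\xi+(1-\beta_R)\,\eta(\cdot-2R,\cdot)\bigr)
\end{aligned}
\end{equation}
is an isomorphism. Here $P_R$ is the orthogonal projection onto $\ker G_R^c$ in $F\oplus F'\oplus L^2$, and the correction which it makes in (\ref{glue}) tends to zero as $R\to+\infty$. Orientations $o$ of $\Sigma^+(S)$ and $o'$ of $\Sigma(S,S')$ thus induce an orientation $o\#o'$ of $\Sigma^+(S')$. It is independent of the choices made, and it changes sign if either $o$ or $o'$ does. Two cylinders are glued in the same way.

\section{The twisted boundary operator}
\label{due}

This section and the next one take place in the setting of \cite{as14}. Let $M$ be closed, oriented and $n$-dimensional, and let $\tau:T^*M\to M$ be the projection. The Hamiltonian $H\in C^\infty(\T\times T^*M)$ satisfies the growth conditions of \cite{as06},
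\begin{gather*}
dH[p\,\partial_p]-H\geq h_0|p|^2-h_1,\\
|\nabla_qH|\leq h_2(1+|p|^2),\qquad |\nabla_pH|\leq h_2(1+|p|),
\end{gather*}
with $h_0>0$, and all elements of its set $\mathcal{P}(H)$ of 1-periodic orbits are non-degenerate. Let $J$ be a generic 1-periodic compatible almost complex structure which is $C^0$-close to a Levi-Civita one. The solutions $v:\R\times\T\to T^*M$ of
\begin{equation}
\label{floer}
\partial_sv-J(t,v)\bigl(\partial_tv-X_H(t,v)\bigr)=0
\end{equation}
going from $x$ to $y$ form a transversally cut out manifold $\M(x,y)$ of dimension $\mu(x)-\mu(y)$, where $\mu$ is the Conley-Zehnder index. If this dimension is one, $\M(x,y)/\R$ is finite.

All trivializations of pull-backs of $TT^*M$ will be unitary. We call one \emph{vertical} if it maps $\lambda_0$ onto the vertical subbundle, preserving orientations. We fix a vertical trivialization $\Phi_x$ along each $x\in\mathcal{P}(H)$. It turns the linearized Hamiltonian equation into $\zeta'=J_0S_x\zeta$, for a non-degenerate loop $S_x$. We also fix a coherent orientation \cite[Theorem 12]{fh93}, that is, orientations $o(S,S')$ of all the sets $\Sigma(S,S')$ such that $o(S,S')\#o(S',S'')=o(S,S'')$.

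Let $v\in\M(x,y)$ with $\mu(x)-\mu(y)=1$. Two signs are attached to $v$. For the first, choose a trivialization $\Phi_v$ along $v$ with limits $\Phi_x$ and $\Phi_y$ \cite[Lemma 1.7]{as06}. In general it is not vertical. It turns the linearization of (\ref{floer}) into a surjective operator $E_v\in\Sigma(S_x,S_y)$, whose kernel is spanned by $\partial_sv$. Define $\epsilon(v)=\pm1$ by requiring $\epsilon(v)\,\partial_sv$ to be positive for $o(S_x,S_y)$. By \cite[Lemma 13]{fh93}, the choice of $\Phi_v$ is irrelevant.

For the second, extend $\Phi_x$ to a vertical trivialization $\Psi_v$ along $v$, and set
\begin{equation}
\label{gv}
g_v:=\Phi_y^{-1}\,\Psi_v(+\infty,\cdot):\T\to\SO(n),\qquad \delta(v):=\delta(g_v).
\end{equation}
Another extension gives a homotopic loop, hence the same sign.

Let $CF_*(H)$ be the free Abelian group on $\mathcal{P}(H)$, graded by $\mu$. The twisted boundary operator is
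\[
\widehat\partial x:=\sum_{\mu(y)=\mu(x)-1}\ \sum_{[v]\in\M(x,y)/\R}\epsilon(v)\,\delta(v)\;y .
\]

\section{The isomorphism $\Theta$}
\label{tre}

Suppose now that $H$ is also uniformly convex on the fibers. Let $L$ be its Legendre dual, and let
\[
\mathcal{E}(q)=\int_\T L(t,q,q')\,dt
\]
be the action of a $W^{1,2}$ loop $q$ in $M$. The map $x\mapsto\tau\circ x$ is a bijection from $\mathcal{P}(H)$ onto the set of critical points of $\mathcal{E}$, and the Morse index $m(\tau\circ x)$ equals $\mu(x)$. Let $Y$ be a smooth Morse-Smale negative pseudo-gradient for $\mathcal{E}$, as in \cite{as09}, with flow $\phi_T$. We orient each unstable manifold $W^u(q)$, which co-orients the stable manifold $W^s(q)$.

Given a flow line $\gamma$ from $q$ to $r$ with $m(r)=m(q)-1$, let $\Delta_\gamma\subset W^u(q)$ be a small disc of dimension $m(r)$ which meets $\gamma$ transversally. It is oriented by the co-orientation of $W^s(r)$. Put $\epsilon(\gamma)=1$ if $\R Y\oplus T\Delta_\gamma$ has the orientation of $W^u(q)$, and $\epsilon(\gamma)=-1$ otherwise. The boundary $\partial$ of the Morse complex $CM_*(\mathcal{E})$ counts flow lines with these signs.

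Let $\M^+(q,x)$ be the set of solutions $u$ of (\ref{floer}) on $[0,+\infty[\times\T$ with $\tau\circ u(0,\cdot)\in W^u(q)$ and $u(+\infty,\cdot)=x$. Write $B_u$ for the oriented tangent space of $W^u(q)$ at $\tau\circ u(0,\cdot)$. The linearization $\D_u$ of this problem acts on the $W^{1,p}$ sections $\zeta$ of $u^*(TT^*M)$ with $D\tau[\zeta(0,\cdot)]\in B_u$. We take $p\leq4$, so that every vector in $B_u$ occurs in this way.

We use the following analytic facts, which hold for generic $J$. They are the transversality, compactness and action estimates of \cite[Section 3]{as06}, together with the standard description of the ends by gluing. The proof in \cite{as14} relies on the same facts. None of them involves an orientation of a determinant line.

\begin{itemize}
\item[(A1)] Each $\D_u$ is onto, and $\M^+(q,x)$ is a manifold of dimension $m(q)-\mu(x)$. It is a finite set if $m(q)=\mu(x)$.

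\item[(A2)] Each sublevel of $\mathcal{E}$ contains finitely many critical points. If $\mathcal{E}(q)\leq\mathcal{E}(\tau\circ x)$, then $\M^+(q,x)$ is empty, unless $q=\tau\circ x$. In that case its only element is the stationary solution.

\item[(A3)] If $\mu(y)=m(q)-1$, then $\M^+(q,y)$ is compact up to finitely many ends. There is one end for each pair of the following two kinds.

\emph{Morse pairs} $(\gamma,u)$, where $\gamma$ is a flow line from $q$ to $r$, $m(r)=m(q)-1$, and $u\in\M^+(r,y)$. The end is a curve $w_T$ which converges to $u$ as $T\to+\infty$, with $\tau\circ w_T(0,\cdot)\in\phi_T(\Delta_\gamma)$. The oriented tangent space of $\phi_T(\Delta_\gamma)$ at this point converges to $B_u$.

\emph{Floer pairs} $(u,[v])$, where $u\in\M^+(q,x)$, $\mu(x)=m(q)$, and $[v]\in\M(x,y)/\R$. The end is a curve $w_R$ which approaches the concatenation of $u$ and $v(\cdot-2R,\cdot)$ as $R\to+\infty$. The linear gluing (\ref{glue}) applies to the linearizations along $u$, $v$ and $w_R$, and it sends $\partial_sv$ to a negative multiple of $\partial_Rw_R$.
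\end{itemize}

Next we orient $\M^+(q,x)$. Fix orientations $o(S)$ of the sets $\Sigma^+(S)$ which are compatible with the coherent orientation \cite[Section 3.2]{as06}:
\begin{equation}
\label{compatible}
o(S)\#o(S,S')=o(S').
\end{equation}
Call a trivialization $\Phi$ along $u\in\M^+(q,x)$ \emph{admissible} if it is vertical on $\{0\}\times\T$ and equals $\Phi_x$ at $+\infty$. It turns the restriction of $\D_u$ to the sections with $D\tau[\zeta(0,\cdot)]=0$ into an operator $D_u\in\Sigma^+(S_x)$. (Data which are not smooth up to $s=0$ are replaced by smooth approximations, which does not affect orientations.) A stabilization $a$ of $D_u$ also stabilizes $\D_u$, and there is an exact sequence
\[
0\to\ker D_u^a\to\ker\D_u^a\to B_u\to0 .
\]
We use $o(S_x)$ on the first space, and orient the middle one as
\begin{equation}
\label{order}
\ker\D_u^a\cong B_u\oplus\ker D_u^a .
\end{equation}
This gives an orientation $o_\Phi$ of $\det\D_u$, that is, of $T_u\M^+(q,x)$. If $\Psi$ is also admissible, the two operators in $\Sigma^+(S_x)$ are conjugate by $U=\Psi^{-1}\Phi$, so Proposition \ref{sign} gives
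\begin{equation}
\label{change}
o_\Phi=\delta\bigl(\Psi^{-1}\Phi(0,\cdot)\bigr)\,o_\Psi .
\end{equation}
If $\Phi$ and $\Psi$ are vertical on the whole half-cylinder, then $U$ contracts its boundary loop within $\SO(n)$, and $o_\Phi=o_\Psi$. This common value is by definition the orientation of $\M^+(q,x)$.

When $m(q)=\mu(x)$, this orientation is a sign $\epsilon^+(u)$, namely the sign of the projection $\ker\D_u^a\to F$, which is an isomorphism. We set
\[
\Theta q:=\sum_{\mu(x)=m(q)}\ \sum_{u\in\M^+(q,x)}\epsilon^+(u)\;x .
\]
The order in (\ref{order}) fixes a sign convention for the isomorphism of determinant lines which is left implicit in \cite{as14}. The opposite order would multiply $\Theta$ by $(-1)^k$ in degree $k$.

\begin{thm}[Abbondandolo and Schwarz]
\label{main}
For every choice of the orientation data, $\Theta:CM_*(\mathcal{E})\to CF_*(H)$ is bijective and satisfies $\widehat\partial\,\Theta=\Theta\,\partial$. It is therefore an isomorphism of chain complexes over $\Z$ between the Morse complex and the twisted Floer complex.
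\end{thm}

\begin{proof}
By (A2), $\Theta(\tau\circ x)$ equals $\pm x$ plus a combination of orbits of smaller action. On the finitely many generators below any given action level, $\Theta$ is thus triangular with diagonal entries $\pm1$. Hence it is bijective.

Let $\mu(y)=m(q)-1$. Give an end of the oriented one-dimensional manifold $\M^+(q,y)$ the sign $+1$ if the orientation points towards it, and $-1$ otherwise. These signs add up to zero. We compute them.

Consider the end of a Morse pair $(\gamma,u)$, and let $w=w_T$ with $T$ large. Choose vertical admissible trivializations along $w_T$ which converge to one along $u$, and a stabilization $a$ of $D_u$ on $F$. The splitting $B_w=\R Y\oplus T\phi_T(\Delta_\gamma)$ has sign $\epsilon(\gamma)$. Let $Z\subset\ker\D_w^a$ be the preimage of the second summand, oriented as $T\phi_T(\Delta_\gamma)\oplus\ker D_w^a$. By (A3), $Z$ converges to the oriented space $\ker\D_u^a$, so it projects isomorphically onto $F$ with sign $\epsilon^+(u)$. The image of $\partial_Tw_T$ in $B_w$ equals $Y$ modulo $T\phi_T(\Delta_\gamma)$. Hence the splitting $\ker\D_w^a=\R\,\partial_Tw_T\oplus Z$ has sign $\epsilon(\gamma)$, and the sign of the end is
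\begin{equation}
\label{morseend}
\epsilon(\gamma)\,\epsilon^+(u).
\end{equation}

Consider now the end of a Floer pair $(u,[v])$, and let $w=w_R$ with $R$ large. Let $\Phi_u$ be a vertical admissible trivialization along $u$, and let $a$ be a stabilization of $D_u$ on $F$. Concatenation, followed by a small perturbation, gives two admissible trivializations along $w$,
\[
\Phi:=\Phi_u\#_R\Phi_v,\qquad \Psi:=(\Phi_u\#_R\Psi_v)\,g_v^{-1}.
\]
The second is vertical, and $\Psi^{-1}\Phi(0,\cdot)=g_v$. By (\ref{gv}) and (\ref{change}), the orientation of $\M^+(q,y)$ at $w$ is $\delta(v)\,o_\Phi$. In the trivialization $\Phi$, linear gluing gives isomorphisms
\[
\ker D_u^a\oplus\ker E_v\cong\ker D_w^a,\qquad \ker\D_u^a\oplus\ker E_v\cong\ker\D_w^a .
\]
Up to errors which tend to zero, the second extends the first and commutes with the projections to $F$ and to $B_w\cong B_u$. The first preserves orientations by (\ref{compatible}), and so does the second by (\ref{order}). Since $\ker\D_u^a\to F$ has sign $\epsilon^+(u)$ and $\dim F$ is even, the image of $\epsilon^+(u)\,\epsilon(v)\,\partial_sv$ is positive for $o_\Phi$. By (A3), the sign of the end is
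\begin{equation}
\label{floerend}
-\,\epsilon^+(u)\,\epsilon(v)\,\delta(v).
\end{equation}

The sum of the signs (\ref{morseend}) is the coefficient of $y$ in $\Theta\partial q$, and the sum of the signs (\ref{floerend}) is the coefficient of $y$ in $-\widehat\partial\Theta q$. Therefore $\widehat\partial\,\Theta=\Theta\,\partial$. In particular $\widehat\partial^{\,2}=\Theta\,\partial^2\,\Theta^{-1}=0$.
\end{proof}

\section{Proof of Proposition \ref{sign}}
\label{quattro}

We first read two formal properties off formula (\ref{glue}).

\begin{lem}
\label{natural}
Let $U$ and $V$ be unitary maps as in Section \ref{uno}, on the half-cylinder and on the cylinder respectively. Assume that they are independent of $s$ for $|s|$ large, and that $U(+\infty,\cdot)=V(-\infty,\cdot)$. Then, for large $R$,
\[
(U\#_RV)_*(o\#o')=U_*o\;\#\;V_*o' .
\]
\end{lem}

\begin{proof}
Compute the right-hand side with the operators $UDU^{-1}$ and $VEV^{-1}$ and the stabilizations $Ua$ and $Vb$. They glue to $WG_RW^{-1}$ and $Wc$, where $W=U\#_RV$. Multiplication by $U$, $V$ and $W$ intertwines the two maps (\ref{glue}), because $\beta_R$ is scalar and $W$ is an isometry of $L^2$.
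\end{proof}

Let $K$ be an orthogonal complex structure on $\R^{2n}$ which commutes with $J_0$. The case $K=J_0$ is allowed. If $S$ and $S'$ commute with $K$, the operators in $\Sigma(S,S')$ whose coefficient commutes with $K$ are $K$-linear, and they form a non-empty convex set. The determinant line of a complex linear Fredholm operator $D$ has a complex orientation. It comes from the complex structures of the kernel and the cokernel, or equivalently from that of $\ker D^a$ for a complex linear stabilization $a$, and it is continuous in complex linear families (see \cite[Appendix A.2]{ms12}). We obtain an orientation $o_K(S,S')$ of $\Sigma(S,S')$. If $K\lambda_0=\lambda_0$, we obtain in the same way an orientation $o_K(S)$ of $\Sigma^+(S)$.

\begin{lem}
\label{complex}
{\rm (i)} If the values of $U$ commute with $K$, then $U_*$ maps the orientations $o_K$ to the orientations $o_K$.

{\rm (ii)} If $K\lambda_0=\lambda_0$, then $o_K(S)\#o_K(S,S')=o_K(S')$.
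\end{lem}

\begin{proof}
In (i), conjugation by $U$ preserves $K$-linearity and induces $K$-linear maps on kernels and cokernels. In (ii), choose $D$ and $E$ to be $K$-linear, $F$ and $F'$ Hermitian, and $a$ and $b$ complex linear. Then $\ker G_R^c$ is a complex subspace, and $P_R$ is complex linear because $K$ is orthogonal. So (\ref{glue}) is a complex linear isomorphism.
\end{proof}

Now let $n$ be even. From here on, $K=\mathrm{diag}(j,j)$, where $j$ is the rotation by a right angle in each factor of $\R^n=\R^2\times\dots\times\R^2$. Thus $K\lambda_0=\lambda_0$. Let $\Pi$ be the orthogonal projection of $\R^n$ onto the first factor, also acting diagonally on $\R^{2n}$. The matrices $J_0$, $K$ and $\Pi$ commute with each other. For $k\in\Z$ set
\[
g_k(t):=e^{2\pi kt\,K\Pi}\in\SO(n),\qquad S_k:=g_k\cdot(\pi I)=\pi I-2\pi k\,J_0K\Pi,
\]
where we have used (\ref{gauge}). The loop $g_k$ turns the first plane $k$ times. So $\delta(g_k)=(-1)^k$, and every loop in $\SO(n)$ is freely homotopic to some $g_k$. The loop $S_0=\pi I$ is non-degenerate, hence so is $S_k$, and $S_k$ commutes with both $J_0$ and $K$.

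\begin{lem}
\label{compare}
For every $k\in\Z$ we have $o_{J_0}(S_k,S_0)=(-1)^k\,o_K(S_k,S_0)$.
\end{lem}

\begin{proof}
Let $E\in\Sigma(S_k,S_0)$ have the coefficient $\pi I-2\pi k\beta(s)J_0K\Pi$. It is linear for both complex structures, and it preserves the splitting
\[
\R^{2n}=\ker(K-J_0)\oplus N,\qquad N:=\ker(K+J_0)=\{(\xi,-j\xi)\mid\xi\in\R^n\}.
\]
Its kernel and cokernel split accordingly. The two complex structures agree on the first summand and are opposite on the second. Reversing the complex structure of $\C^d$ multiplies its orientation by $(-1)^d$. Hence the two orientations of $\det E$ differ by $(-1)^\nu$, where $\nu$ is the complex index of $E$ on $N$-valued functions.

On $N$ we have $J_0K=I$, and $\Pi N$ is a complex line. Writing $i$ for $J_0$, we see that this part of $E$ is a direct sum of scalar operators
\[
\partial_s-i\partial_t-\pi+2\pi\ell\beta(s),
\]
with $\ell=k$ on $\Pi N$ and $\ell=0$ on the other lines. On the Fourier mode $f(s)e^{2\pi imt}$, such an operator and its formal adjoint act by
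\[
f\mapsto\pm f'+2\pi\bigl(m-\tfrac12+\ell\beta(s)\bigr)f .
\]
A non-zero solution decaying at both ends exists for the operator exactly when $1\leq m\leq-\ell$, and for the adjoint exactly when $1-\ell\leq m\leq0$. So its complex index is $-\ell$, and $\nu=-k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sign}]
We may assume that $n$ is even. Otherwise we pass to $U\oplus1$ and $S\oplus\pi I$ in dimension $n+1$. This does not change $\delta$. Nor does it change the sign of $U_*$, because $U\oplus1$ acts on $\det(D\oplus D')=\det D\otimes\det D'$, with $D'$ fixed, through the first factor only.

Let $h_r$, $r\in[0,1]$, be a smooth homotopy of loops in $\SO(n)$ from $U(0,\cdot)$ to some $g_k$. The homotopy $h_{r\beta(s-1)}(t)\,h_0(t)^{-1}U(s,t)$, followed by a reparametrization of $s$, allows us to assume that $U(s,\cdot)=g_k$ for $s$ near $0$ and that $U(s,\cdot)=I$ for $s$ large. We have to show that $U_*$ is multiplication by $(-1)^k$.

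Lemma \ref{natural}, applied to $U$ and the constant map $I$, gives $U_*(o\#o')=(U_*o)\#o'$ for any orientation $o'$ of $\Sigma(S,S_0)$. So $U_*$ has the same sign on $\Sigma^+(S)$ as on $\Sigma^+(S_0)$, and we may take $S=S_0$.

Extend $U$ to a map $V$ on the cylinder by setting $V(s,\cdot)=g_k$ for $s\leq0$, and regard $g_k$ as an $s$-independent map on the half-cylinder. Then $g_k\#_RV$ is the restriction of $V(\cdot-2R,\cdot)$ to the half-cylinder, and letting $R$ decrease to $0$ deforms it to $U$. The map $g_k$ commutes with $K$, and the map $V$, being unitary, commutes with $J_0$. Therefore
\begin{align*}
U_*\,o_K(S_0)&=(g_k\#_RV)_*\bigl(o_K(S_0)\#o_K(S_0,S_0)\bigr)&&\text{by Lemma \ref{complex} (ii)}\\
&=(g_k)_*o_K(S_0)\;\#\;V_*o_{J_0}(S_0,S_0)&&\text{by Lemmas \ref{natural} and \ref{compare}}\\
&=o_K(S_k)\;\#\;o_{J_0}(S_k,S_0)&&\text{by Lemma \ref{complex} (i)}\\
&=(-1)^k\,o_K(S_k)\;\#\;o_K(S_k,S_0)&&\text{by Lemma \ref{compare}}\\
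&=(-1)^k\,o_K(S_0)&&\text{by Lemma \ref{complex} (ii).}
\end{align*}
Since $\delta(g_k)=(-1)^k$, the proposition follows.
\end{proof}

\end{document}
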